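\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem*{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\kk}{\mathbf{k}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\ED}{ED}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Embeddings into groups and homogeneous spaces]
{The Optimal Embedding Theorem for Linear Algebraic Groups, and Embeddings into Homogeneous Spaces}
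\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a connected linear algebraic group without non-trivial characters contains a closed copy of every smooth affine variety of dimension $d$ as soon as its dimension is at least $2d+1$. The same holds for all quasi-affine homogeneous spaces of such groups, and there is a version for singular varieties. Over the complex numbers, we determine exactly which linear algebraic groups contain all smooth affine varieties of a given dimension.

For an arbitrary smooth flexible target, we reduce the embedding problem to the existence of one finite morphism from an affine space. For homogeneous targets, we construct this morphism from parabolic subgroups.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We work over an algebraically closed field $\kk$ of characteristic zero. \emph{Varieties} are non-empty, reduced and separated, but may be reducible. \emph{Embeddings} are closed, and \emph{algebraic groups} are linear. For an algebraic group $G$, we write $G^u$ for the closed subgroup generated by its unipotent elements. We call $G$ \emph{characterless} if it is connected and has no non-trivial character; equivalently, $G=G^u$. All semisimple groups and all unipotent groups are characterless.

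For an affine variety $Z$, let $TZ$ be the variety of its Zariski tangent vectors and put
\[
\ED(Z)=\max\{2\dim Z+1,\ \dim TZ\}.
\]
Thus $\ED(Z)=2\dim Z+1$ when $Z$ is smooth. Two morphisms $Z\to X$ are \emph{homotopic} if they are the restrictions to $Z\times\{0\}$ and $Z\times\{1\}$ of one morphism $Z\times\AA^1\to X$.

Feller and van Santen \cite{FvS} embedded every smooth affine variety of dimension $d$ into every simple algebraic group of dimension at least $2d+2$. Our first result lowers the bound to $2d+1$ and requires neither simplicity nor smoothness.

\begin{maintheorem}[Subsection~\ref{sub:groups}]\label{A}
Let $G$ be a characterless algebraic group and let $Z$ be an affine variety with $\ED(Z)\le\dim G$. Then $Z$ embeds into $G$. In fact, every morphism $Z\to G$ is homotopic to an embedding.
\end{maintheorem}

The bound is optimal, and over $\CC$ one obtains a complete answer for all algebraic groups.

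\begin{maintheorem}[Section~\ref{sec:non}]\label{B}
Let $G$ be a complex algebraic group and let $d\ge1$. All smooth complex affine varieties of dimension $d$ embed into $G$ if and only if $\dim G^u\ge 2d+1$.
\end{maintheorem}

The existence statement does not need a group structure on the target.

\begin{maintheorem}[Subsection~\ref{sub:hom}]\label{C}
Let $X$ be a quasi-affine homogeneous space of a connected algebraic group, and assume that $\OO(X)^*=\kk^*$. Then every affine variety $Z$ with $\ED(Z)\le\dim X$ embeds into $X$.
\end{maintheorem}

Theorem~\ref{C} applies to every quasi-affine homogeneous space of a characterless group. It also applies to every smooth affine spherical variety whose units are constant (Corollary~\ref{cor:open}).

Behind these results is a criterion for a wider class of targets. A smooth irreducible variety is \emph{flexible} if each of its tangent spaces is spanned by velocity vectors of $\GG_a$-actions; compare \cite{AFKKZ}.

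\begin{maintheorem}[Subsection~\ref{sub:proof}]\label{D}
Let $X$ be a smooth flexible variety and let $d\ge0$ satisfy $2d+1\le\dim X$. The following are equivalent:
\begin{enumerate}
\item there is a finite morphism $\AA^d\to X$;
\item $\AA^d$ embeds into $X$;
\item every affine variety $Z$ with $\dim Z\le d$ and $\dim TZ\le\dim X$ embeds into $X$.
\end{enumerate}
\end{maintheorem}

We do not know whether these conditions hold for every smooth flexible affine variety; see Section~\ref{sec:limits}.

\subsection*{Context: earlier embedding theorems}

\subsubsection*{Affine space}
That $Z$ embeds into $\AA^n$ for $n\ge\ED(Z)$ is the theorem of Holme \cite{Hol}, Kaliman \cite{Kal91} and Srinivas \cite{Sri}. Bloch, Murthy and Szpiro \cite{BMS} found smooth complex affine $d$-folds that do not embed into $\AA^{2d}$.

\subsubsection*{Algebraic groups}
Besides the result quoted above, Feller and van Santen embed smooth affine $d$-folds into semisimple groups with $r$ simple factors and of dimension greater than $2d+r$. They reach the bound $2d+1$ for characterless groups of dimension at most $8$, and they extend the obstruction of \cite{BMS} to all groups \cite[Theorem~3.10, Proposition~3.11, Corollary~4.4]{FvS}.

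The strongest later results known to us are Kaliman's \cite{Kal21b,Kal22}. He reaches the bound $\ED(Z)$ for products of affine spaces, special linear groups and symplectic groups, and for their quotients by finite subgroups. For a general characterless group he assumes in addition that $\dim Z\le m'+m''$, where $\GG_a^{m'}$ and $\GG_a^{m''}$ are subgroups with trivial intersection \cite[Theorem~1.2]{Kal22}. Theorem~\ref{A} removes this assumption. For instance, in type $E_7$ commutative subgroups have dimension at most $27$ \cite{Mal}. So for smooth $Z$ this condition allows at most $\dim Z=54$, and \cite{FvS} allows $65$, whereas Theorem~\ref{A} gives the optimal value $66$.

\subsubsection*{Flexible varieties}
Kaliman proved that $Z$ admits an injective immersion into any smooth flexible quasi-affine variety $X$ with $\dim X\ge\ED(Z)$ \cite[Theorem~3.7]{Kal21a}. He obtains an embedding if $X$ carries a $\GG_a^m$-action all of whose orbits have dimension at least $\dim Z$ \cite[Theorem~1.1]{Kal22}. By Theorem~\ref{D}, a single such orbit of any unipotent group suffices (Corollary~\ref{cor:orbit}).

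\subsection*{Proof strategy: perturbations of bounded growth}

The difficulty is to make an injective immersion proper. In \cite{FvS} properness comes from a fibration of the target, and in \cite{Kal22} from an estimate for the locus at infinity where a morphism $\AA^t\to X$ fails to be proper. We compare growth rates instead.

\textbf{Step one.} We fix a finite-dimensional family of perturbations whose general member turns a given morphism $f\colon Z\to X$ into an injective immersion. The tools are compositions of $\GG_a$-actions and dimension counts, as in \cite{AFKKZ} and \cite{Kal21a}. The point is that one family works for all $f$.

\textbf{Step two.} Only then do we choose $f$. It is the composite of a Noether normalization $Z\to\AA^m$, the map that raises all coordinates to a high power, and a finite morphism $\AA^m\to X$. Such an $f$ tends to infinity so quickly that all its perturbations in the fixed family are finite. The use of high powers is modelled on Nagata's proof of the normalization lemma.

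\textbf{Step three.} It remains to find a finite morphism $\AA^m\to X$ with $2m\ge\dim X$. For a group, the product of two opposite maximal unipotent subgroups does the job. For a homogeneous space we use the subgroups $P^u$ of suitable parabolic subgroups $P$. These subgroups also play a central role in \cite[Section~3]{FvS}.

\section{Embeddings into flexible varieties}\label{sec:flex}

The goal of this section is the following statement. The auxiliary variety $Y$ is needed only for the assertion on homotopies in Theorem~\ref{A}; in the other applications it is a point.

\begin{theorem}\label{thm:main}
Let $X$ be a smooth flexible variety, $Y$ an affine variety, and $g\colon Y\times\AA^m\to X$ a morphism such that
\[
(\pr_Y,g)\colon Y\times\AA^m\to Y\times X
\]
is finite. Let $Z$ be an affine variety with $\dim Z\le m$ and $\ED(Z)\le\dim X$. Then, for every morphism $h\colon Z\to Y$, the morphism $z\mapsto g(h(z),0)$ is homotopic to an embedding $Z\to X$.
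\end{theorem}

We use two standard facts. A proper morphism whose source is an affine variety is affine, hence finite. A proper injective morphism whose differential is injective on every Zariski tangent space is an embedding; see e.g.\ \cite[Proposition~B.1]{FvS}.

\subsection{General position}

Throughout this subsection, $X$ is a smooth flexible variety of dimension $n\ge1$. For a morphism $\Phi\colon\AA^s\times X\to X$, let $\Sigma\subseteq\AA^s\times X$ be the closed set of pairs $(a,x)$ such that the differential of $\Phi(\cdot,x)\colon\AA^s\to X$ at $a$ is not surjective. We write $\Sigma_x\subseteq\AA^s$ for its fiber over $x$.

The next lemma is a variant of \cite[Proposition~1.16]{AFKKZ}; see also \cite[Section~2]{Kal22}.

\begin{lemma}\label{lem:family}
For every $r\ge1$ there are an integer $s$ and a morphism $\Phi\colon\AA^s\times X\to X$ such that:
\begin{enumerate}
\item the map $(a,x)\mapsto(a,\Phi(a,x))$ is an automorphism of $\AA^s\times X$, and $\Phi(0,x)=x$ for all $x$;
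\item $\dim\Sigma_x\le s-r$ for every $x\in X$.
\end{enumerate}
\end{lemma}

\begin{proof}
The velocity fields of finitely many $\GG_a$-actions span the tangent spaces on an open subset of $X$. As $X$ is flexible and noetherian, there are $\GG_a$-actions $\varphi^1,\dots,\varphi^e$ whose velocity fields span every tangent space. Put
\[
\Phi_1(b,x)=(\varphi^1_{b_1}\circ\dots\circ\varphi^e_{b_e})(x),\qquad b\in\AA^e,
\]
and let $\Sigma^1$ be its degeneracy set. Property (1) is clear. Since $0\notin\Sigma^1_x$ for all $x$, property (2) holds with $r=1$.

Suppose that $\Phi'\colon\AA^{s'}\times X\to X$, with degeneracy set $\Sigma'$, works for $r$. Define $\Phi((a,b),x)=\Phi_1(b,\Phi'(a,x))$, which again satisfies (1). Let $(a,b)\in\Sigma_x$. Then $a\in\Sigma'_x$, because $\Phi_1(b,\cdot)$ is an automorphism, and $b\in\Sigma^1_{\Phi'(a,x)}$. Hence $\dim\Sigma_x\le(s'-r)+(e-1)$, and $\Phi$ works for $r+1$.
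\end{proof}

\begin{prop}\label{prop:general}
Let $Z$ be an affine variety with $\ED(Z)\le n$, and let $\Phi$ be as in Lemma~\ref{lem:family} for some $r>\dim Z$. Let $V\subseteq\OO(Z)$ be a finite-dimensional subspace that contains $1$ and generates $\OO(Z)$. View $\cA=V^s$ as a vector space of morphisms $Z\to\AA^s$.

Then for every morphism $f\colon Z\to X$ there is a dense open subset of $\cA$ for whose elements $\alpha$ the morphism
\[
f_\alpha\colon Z\to X,\qquad z\mapsto\Phi(\alpha(z),f(z)),
\]
is injective and has injective differential at every point.
\end{prop}

\begin{proof}
By the choice of $V$, the linear maps
\begin{equation}\label{eq:ev}
\alpha\mapsto\alpha(z),\qquad
\alpha\mapsto(\alpha(z),\alpha(z')),\qquad
\alpha\mapsto(\alpha(z),\dd_z\alpha(\xi))
\end{equation}
from $\cA$ to $\AA^s$, $\AA^s\times\AA^s$ and $\AA^s\times\AA^s$ are surjective whenever $z\ne z'$ and $0\ne\xi\in T_zZ$.

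\emph{Avoiding $\Sigma$.} Consider the closed set
\[
B_0=\{(\alpha,z)\in\cA\times Z\mid(\alpha(z),f(z))\in\Sigma\}.
\]
Its fibers over $Z$ have dimension at most $\dim\cA-r$, so $\dim B_0<\dim\cA$. Thus there is a dense open subset $\cA'\subseteq\cA$ such that $\alpha(z)\notin\Sigma_{f(z)}$ for all $\alpha\in\cA'$ and all $z\in Z$.

\emph{Injectivity.} Let
\[
B_1=\{(\alpha,z,z')\in\cA'\times Z\times Z\mid z\ne z',\ f_\alpha(z)=f_\alpha(z')\}.
\]
Fix $z\ne z'$. The morphism $\cA'\to X\times X$, $\alpha\mapsto(f_\alpha(z),f_\alpha(z'))$, is the second map in \eqref{eq:ev} followed by $\Phi(\cdot,f(z))\times\Phi(\cdot,f(z'))$. By the choice of $\cA'$ it is smooth. So the preimage of the diagonal is empty or has codimension $n$. It follows that
\[
\dim B_1\le\dim\cA-n+2\dim Z<\dim\cA,
\]
and the image of $B_1$ in $\cA'$ is not dense.

\emph{Injectivity of the differential.} Let
\[
B_2=\{(\alpha,(z,\xi))\in\cA'\times TZ\mid\xi\ne0,\ \dd_zf_\alpha(\xi)=0\}.
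\]
Fix $(z,\xi)$ with $\xi\neq0$ and put $(a,b)=(\alpha(z),\dd_z\alpha(\xi))$. The equation $\dd_zf_\alpha(\xi)=0$ reads
\[
\dd_{(a,f(z))}\Phi\,\bigl(b,\dd_zf(\xi)\bigr)=0 .
\]
For each $a\notin\Sigma_{f(z)}$, its solutions $b$ form an affine subspace of codimension $n$ in $\AA^s$. As the third map in \eqref{eq:ev} is surjective, the fibers of $B_2\to TZ$ have dimension at most $\dim\cA-n$. Hence
\[
\dim B_2\le\dim\cA-n+\dim TZ\le\dim\cA .
\]
Therefore the fiber of $B_2$ over a general point of $\cA'$ is finite. This fiber is stable under rescaling $\xi$, so it is empty.
\end{proof}

\subsection{Finiteness by fast growth}

For $p=(p_1,\dots,p_m)\colon Z\to\AA^m$ we write $p^{[N]}=(p_1^N,\dots,p_m^N)$. The essential feature of the next result is that $N$ does not depend on $\tau$.

\begin{prop}\label{prop:growth}
Let $E$ be an affine variety, let $t_1,\dots,t_l$ generate $\OO(E)$, and let $\Psi\colon E\times\AA^m\to X$ be a morphism to a variety $X$ such that $(\pr_E,\Psi)\colon E\times\AA^m\to E\times X$ is finite. Let $p\colon Z\to\AA^m$ be a finite morphism and let $V\subseteq\OO(Z)$ be a finite-dimensional subspace.

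Then there is $N\ge1$ such that, for every morphism $\tau\colon Z\to E$ with $t_1\circ\tau,\dots,t_l\circ\tau\in V$, the morphism
\[
F\colon Z\to X,\qquad z\mapsto\Psi\bigl(\tau(z),p^{[N]}(z)\bigr),
\]
is finite.
\end{prop}

\begin{proof}
Fix a basis of $V$. Each basis element satisfies a monic equation whose coefficients are polynomials in $p_1,\dots,p_m$. Let $C$ bound the degrees of all these coefficients.

Cover $X$ by finitely many affine open sets $X_\nu$. The preimage of $E\times X_\nu$ under $(\pr_E,\Psi)$ is $\Psi^{-1}(X_\nu)$. On this set, each coordinate $y_i$ of $\AA^m$ satisfies a monic equation with coefficients pulled back from $\OO(E)\otimes\OO(X_\nu)$. Write these coefficients as polynomials in $t_1,\dots,t_l$ over $\OO(X_\nu)$, and let $D$ bound their degrees, for all $i$ and $\nu$. We claim that any $N>CD$ works.

As $Z$ is affine, it suffices to verify the valuative criterion of properness. Let $R\supseteq\kk$ be a discrete valuation ring with fraction field $K$ and absolute value $|\cdot|$. Let $z\in Z(K)$ be such that $F(z)\in X(R)$. We must show that $z\in Z(R)$. Put
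\[
\rho=\max\{1,|p_1(z)|,\dots,|p_m(z)|\}.
\]
By the ultrametric inequality, if the coefficients of a monic polynomial over $K$ have absolute value at most $M\ge1$, then so do its roots. This gives $|v(z)|\le\rho^C$ for each basis element $v$ of $V$, and hence for each $v\in V$, since $|\cdot|$ is trivial on $\kk$. In particular,
\[
|t_j(\tau(z))|\le\rho^C\qquad(j=1,\dots,l).
\]
Since $R$ is local, $F(z)\in X_\nu(R)$ for some $\nu$. Thus every element of $\OO(X_\nu)$ has absolute value at most $1$ at $F(z)$. Evaluate the monic equation for $y_i$ at the $K$-point $(\tau(z),p^{[N]}(z))$ of $\Psi^{-1}(X_\nu)$. Its coefficients have absolute value at most $\rho^{CD}$, so
\[
|p_i(z)|^N\le\rho^{CD}\qquad(i=1,\dots,m).
\]
Hence $\rho^N\le\rho^{CD}$, which forces $\rho=1$. So $p(z)\in\AA^m(R)$, and $z\in Z(R)$ because $p$ is finite.
\end{proof}

\subsection{The proofs of Theorem~\ref{thm:main} and Theorem~\ref{D}}\label{sub:proof}

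\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $\Phi$ as in Lemma~\ref{lem:family} with $r=\dim Z+1$. Put $E=\AA^s\times Y$ and
\[
\Psi\colon E\times\AA^m\to X,\qquad\Psi((a,y),u)=\Phi(a,g(y,u)).
\]
The morphism $(\pr_E,\Psi)$ is the composite of $\mathrm{id}_{\AA^s}\times(\pr_Y,g)$ and the automorphism $(a,y,x)\mapsto(a,y,\Phi(a,x))$. So it is finite.

As generators of $\OO(E)$ we take the coordinates of $\AA^s$ and finitely many generators of $\OO(Y)$. Let $V\subseteq\OO(Z)$ be a finite-dimensional subspace containing $1$, generators of $\OO(Z)$, and the pull-backs under $h$ of the chosen generators of $\OO(Y)$. Since $\dim Z\le m$, Noether normalization gives a finite morphism $p\colon Z\to\AA^m$. Let $N$ be given by Proposition~\ref{prop:growth}, and define
\[
f\colon Z\to X,\qquad f(z)=g\bigl(h(z),p^{[N]}(z)\bigr).
\]
For every $\alpha\in V^s$, Proposition~\ref{prop:growth} applies to $\tau=(\alpha,h)$ and shows that $f_\alpha$ is finite. For general $\alpha$, Proposition~\ref{prop:general} shows that $f_\alpha$ is injective with injective differential. For such $\alpha$, the morphism $f_\alpha$ is an embedding. The required homotopy is
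\[
(z,t)\mapsto\Phi\Bigl(t\,\alpha(z),\,g\bigl(h(z),t\,p^{[N]}(z)\bigr)\Bigr).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}]
The implication (1)$\Rightarrow$(3) is Theorem~\ref{thm:main} with $Y$ a point. The implications (3)$\Rightarrow$(2)$\Rightarrow$(1) are immediate.
\end{proof}

\section{Applications: groups and homogeneous spaces}\label{sec:appl}

We refer to \cite{Bor} for the structure theory of algebraic groups. Orbits of a unipotent group on a quasi-affine variety are closed \cite{Ros}, and homogeneous spaces of unipotent groups are affine spaces.

In this section $G$ is characterless unless stated otherwise. Given a Borel subgroup $B=U\rtimes T$, with $U$ unipotent and $T$ a maximal torus, we choose a Levi subgroup $L\supseteq T$ of $G$. It is semisimple or trivial. Let $\Delta$ be the set of simple roots of $L$ with respect to $B\cap L$, so that $|\Delta|=\dim T$.

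The parabolic subgroups of $G$ containing $B$ are the standard ones $P_I$, for $I\subseteq\Delta$, with $P_\Delta=G$. If $M_I\subseteq L$ is the Levi subgroup of $P_I$ containing $T$, then
\[
P_I^u=R_u(P_I)\rtimes[M_I,M_I].
\]
This is a characterless normal subgroup of $P_I$ containing $U$. The torus $T\cap P_I^u$ is generated by the images of the coroots $\beta^\vee$, $\beta\in I$.

Let $U_I^-\subseteq L$ be the unipotent group corresponding to the negative roots in the span of $I$. Let $N_I^-\subseteq L$ be the one corresponding to the remaining negative roots. Multiplication $N_I^-\times P_I\to G$ is an open immersion, and
\begin{equation}\label{eq:dims}
\dim U_I^-\ge|I|,\qquad
\dim N_I^-=\dim G/P_I\ge|\Delta\setminus I|=\dim P_I/P_I^u .
\end{equation}

\subsection{Characterless groups}\label{sub:groups}

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item Every homogeneous space of $G$ is smooth and flexible.
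\item For $I\subseteq\Delta$, multiplication $U_I^-\times U\to P_I^u$ is an embedding.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The Lie algebra of $L$ is spanned by nilpotent elements, because it is spanned by subalgebras isomorphic to $\mathfrak{sl}_2$. Hence the Lie algebra of $G=R_u(G)\rtimes L$ is spanned by the Lie algebras of subgroups isomorphic to $\GG_a$. It remains to note that orbit maps have surjective differentials.

(2) The unipotent group $U_I^-\times U$ acts on the affine variety $P_I^u$ by $(v,u)\cdot x=vxu^{-1}$. The orbit of the identity is closed, and its stabilizer is trivial since $U_I^-\cap U$ is trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Lemma~\ref{lem:basic}(2) with $I=\Delta$ gives an embedding $\iota\colon\AA^m\to G$, where $m=\dim G-\dim T$. We may assume that $\iota(0)$ is the identity. As $\dim G\ge\dim L\ge3\dim T$, we have $m\ge\frac23\dim G\ge\dim Z$.

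Put $X=Y=G$ and $g(y,u)=\iota(u)y$. Then $(\pr_Y,g)$ is an embedding and $g(h(z),0)=h(z)$ for every $h\colon Z\to G$. Now apply Theorem~\ref{thm:main}.
\end{proof}

\subsection{Homogeneous spaces}\label{sub:hom}

In view of Theorem~\ref{thm:main}, the following is the main step towards Theorem~\ref{C}.

\begin{theorem}\label{thm:half}
Let $X$ be a quasi-affine homogeneous space of a characterless group. Then there is a finite morphism $\AA^m\to X$ with $2m\ge\dim X$.
\end{theorem}

We start with an estimate that holds for all homogeneous spaces of $G$. For an algebraic group $H$, let $b(H)$ be the dimension of its Borel subgroups. Then
\begin{equation}\label{eq:b}
2b(H)=\dim H+\dim R_u(H)+\rank H .
\end{equation}

\begin{prop}\label{prop:borel}
For every closed subgroup $H\subseteq G$ there is a finite morphism $\AA^m\to G/H$ with $m\ge b(G)-b(H)$. In particular, if $\dim R_u(H)\le\dim R_u(G)$, then $2m\ge\dim G/H$.
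\end{prop}

\begin{proof}
Let $B_H=U_H\rtimes S$ be a Borel subgroup of $H$, with $U_H$ unipotent and $S$ a torus. Choose $B\supseteq B_H$ and $T\supseteq S$. Then $U_H\subseteq U$.

The simple coroots form a basis of the space of rational cocharacters of $T$. So we can choose $I\subseteq\Delta$ such that the $\beta^\vee$, $\beta\in I$, form a basis of a complement to the space of rational cocharacters of $S$. Then
\[
|I|=\dim T-\dim S\qquad\text{and}\qquad S\cap P_I^u\text{ is finite}.
\]
Consider the natural morphisms
\[
U_I^-\times U/U_H\xrightarrow{\ f_1\ }P_I^u/U_H\xrightarrow{\ f_2\ }G/B_H\xrightarrow{\ f_3\ }G/H .
\]
We check that each of them is proper.

By Lemma~\ref{lem:basic}(2), $U_I^-U\simeq U_I^-\times U$ is closed in $P_I^u$. It is stable under right multiplication by $U_H$. Hence $f_1$ is an embedding.

As $P_I^u$ is normal in $P_I\supseteq B_H$, the product $P_I^uB_H$ is a closed subgroup of $G$. So the image of $f_2$ is closed, and it is isomorphic to $P_I^u/(P_I^u\cap B_H)$. The group $P_I^u\cap B_H=U_H\rtimes(S\cap P_I^u)$ contains $U_H$ with finite index. Hence $f_2$ is finite.

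After the faithfully flat base change $G\to G/H$, the morphism $f_3$ becomes the projection $G\times H/B_H\to G$. Since $H/B_H$ is complete, $f_3$ is proper.

Thus $f_3\circ f_2\circ f_1$ is proper. Its source is an affine space, so it is finite. By \eqref{eq:dims}, the source has dimension
\[
m\ge|I|+\dim U-\dim U_H=\dim B-\dim B_H .
\]
The last assertion follows from \eqref{eq:b} and $\rank H\le\rank G$.
\end{proof}

To deal with subgroups that have a large unipotent radical, we use Sukhanov's theorem \cite{Suk}; see also \cite[Theorem~3.7]{Tim}. It states the following.

\begin{quote}
Let $G$ be a connected algebraic group and $H$ a closed subgroup such that $G/H$ is quasi-affine. Then there is a highest weight vector $w$ in an irreducible representation $W$ of $G$ whose stabilizer $Q$ satisfies $H^\circ\subseteq Q$ and $R_u(H)\subseteq R_u(Q)$.
\end{quote}

\begin{proof}[Proof of Theorem~\ref{thm:half}]
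Write $X=G/H$ and let $w\in W$ and $Q$ be as above. As $G/H^\circ\to G/H$ is finite, we may replace $H$ with $H^\circ$. Choose $B$ so that it stabilizes the line $\kk w$. The stabilizer of this line is then $P=P_I$ for some $I\subseteq\Delta$, and $Q$ is the kernel of a character of $P$. Hence $P^u\subseteq Q\subseteq P$. Both $P^u$ and $Q$ are normal in $P$ and contain $R_u(P)$, so
\[
R_u(P^u)=R_u(Q)=R_u(P).
\]

The orbit $N_I^-w$ is closed in $W$. Therefore its preimage $N_I^-Q$ under the orbit map $G\to W$ is closed in $G$. As $N_I^-\times P\to G$ is an open immersion, multiplication $N_I^-\times Q\to G$ is an embedding. Passing to the quotient by $H$, we get an embedding $N_I^-\times Q/H\to G/H$.

Put $H'=H\cap P^u$. Since $P^uH$ is a closed subgroup of $Q$, the morphism $P^u/H'\to Q/H$ is an embedding. Altogether we obtain an embedding
\begin{equation}\label{eq:emb}
N_I^-\times P^u/H'\to G/H .
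\end{equation}

The group $H'$ is normal in $H$, so $R_u(H')\subseteq R_u(H)\subseteq R_u(P^u)$. Proposition~\ref{prop:borel}, applied to the characterless group $P^u$ and its subgroup $H'$, gives a finite morphism $\AA^{m'}\to P^u/H'$ with
\[
2m'\ge\dim P^u-\dim H'\ge\dim P^u-\dim H .
\]
By \eqref{eq:emb} there is a finite morphism $\AA^m\to G/H$ with $m=\dim G/P+m'$. Using \eqref{eq:dims}, we conclude that
\begin{align*}
2m&\ge2\dim G/P+\dim P^u-\dim H\\
&=\dim G/H+\dim G/P-\dim P/P^u\ \ge\ \dim G/H .\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Write $X=G/H$, where now $G$ is any connected algebraic group. The group $G/G^u$ is a torus, so $X$ surjects onto the torus $G/G^uH$. Since $\OO(X)^*=\kk^*$, this torus is trivial. Hence the characterless group $G^u$ acts transitively on $X$.

By Lemma~\ref{lem:basic}(1), $X$ is flexible. By Theorem~\ref{thm:half}, there is a finite morphism $\AA^m\to X$ with $2m\ge\dim X>2\dim Z$. Apply Theorem~\ref{thm:main} with $Y$ a point.
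\end{proof}

\begin{corollary}\label{cor:open}
Let $X$ be a smooth irreducible affine variety with $\OO(X)^*=\kk^*$ on which a connected reductive group $G$ acts with an open orbit. Then every affine variety $Z$ with $\ED(Z)\le\dim X$ embeds into $X$.
\end{corollary}

\begin{proof}
We argue as in \cite[Section~5]{AFKKZ}. Since $\OO(X)^G=\kk$, Luna's slice theorem \cite{Lun} shows that $X$ is the total space of a $G$-equivariant vector bundle over an affine homogeneous space of $G$. Choose a finite-dimensional $G$-stable space $W$ of sections that spans every fiber. The connected algebraic group $W\rtimes G$ acts transitively on $X$, so Theorem~\ref{C} applies.
\end{proof}

\section{Non-embeddability over the complex numbers}\label{sec:non}

Here $\kk=\CC$. For Chow groups and Segre classes we follow \cite{Ful}. We use the following obstruction, which is \cite[Lemma~4.3]{FvS} and goes back to \cite{BMS}.

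\begin{lemma}\label{lem:segre}
If a smooth irreducible affine variety $Z$ of dimension $d\ge1$ embeds into a connected algebraic group of dimension $2d$, then $s_d(T^*Z)\cap[Z]=0$ in $\CH_0(Z)$. \qed
\end{lemma}

Varieties for which this class is non-zero are constructed in \cite[Theorem~5.8]{BMS}. To treat groups with characters we also need control of the units, so we give a construction.

\begin{prop}\label{prop:example}
For every $d\ge1$ there is a smooth irreducible affine variety $Z$ of dimension $d$ with $\OO(Z)^*=\CC^*$ and $s_d(T^*Z)\cap[Z]\ne0$.
\end{prop}

\begin{proof}
We use the generalized Mumford theorem \cite{BS}, \cite[Section~10.2]{Voi}: if $M$ is a smooth irreducible projective variety of dimension $d$, and $\Gamma\in\CH_d(M\times M)$ satisfies $\Gamma_*[x]=0$ in $\CH_0(M)$ for all $x\in M$, then $\Gamma^*$ vanishes on $H^0(M,\Omega^d)$.

Let $C$ be a smooth projective curve of genus at least $2$, let $K$ be a canonical divisor, and put $\kappa=\deg K>0$. Let $\Gamma$ be the self-correspondence of $M=C^d$ that is the $d$-fold product of $C\times K-\kappa\Delta_C$, where $\Delta_C$ is the diagonal. For $x=(x_1,\dots,x_d)$ we have
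\[
\gamma_x:=\Gamma_*[x]=(K-\kappa x_1)\times\dots\times(K-\kappa x_d).
\]
The correspondence $C\times K$ acts as zero on $H^0(C,\Omega^1)$. So $\Gamma^*$ is multiplication by $(-\kappa)^d$ on $H^0(M,\Omega^d)=H^0(C,\Omega^1)^{\otimes d}\ne0$. Hence we can fix $x$ with $\gamma_x\ne0$ in $\CH_0(M)$. Let
\[
Z=(C\setminus\{x_1\})\times\dots\times(C\setminus\{x_d\}).
\]
Each factor is affine and has only constant units, so the same holds for $Z$.

The kernel of $\CH_0(M)\to\CH_0(Z)$ is generated by the points $y$ with $y_i=x_i$ for some $i$. The product of the correspondences $\Delta_C-C\times\{x_i\}$ maps a point $y$ to $(y_1-x_1)\times\dots\times(y_d-x_d)$. It therefore kills this kernel. It fixes $\gamma_x$, because every factor of $\gamma_x$ has degree zero. Thus $\gamma_x|_Z\ne0$.

Finally, $T^*Z$ is the direct sum of the line bundles $\pr_i^*\Omega^1_C$, whose first Chern classes $\ell_i$ satisfy $\ell_i^2=0$. Its total Segre class is $\prod_i(1+\ell_i)^{-1}=\prod_i(1-\ell_i)$. Hence
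\[
s_d(T^*Z)\cap[Z]=(-1)^d(K\times\dots\times K)|_Z=(-1)^d\gamma_x|_Z\ne0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
If $\dim G^u\ge2d+1$, apply Theorem~\ref{A} to $G^u$.

Suppose that $\dim G^u\le2d$ and that the variety $Z$ of Proposition~\ref{prop:example} embeds into $G$. After a translation, $Z$ lies in $G^\circ$ and contains the identity. Every morphism from $Z$ to the torus $G^\circ/G^u$ is constant, so $Z\subseteq G^u$. Then $Z$ embeds into the connected group $G^u\times\GG_a^{2d-\dim G^u}$ of dimension $2d$. This contradicts Lemma~\ref{lem:segre}.
\end{proof}

\section{Limits of the method for general flexible varieties}\label{sec:limits}

Theorem~\ref{thm:main} also applies to targets that are not assumed to be homogeneous.

\begin{corollary}\label{cor:orbit}
Let $X$ be a smooth flexible quasi-affine variety and let $Z$ be an affine variety with $\ED(Z)\le\dim X$. Then $Z$ embeds into $X$ in each of the following cases:
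\begin{enumerate}
\item some unipotent group acts on $X$ with an orbit of dimension at least $\dim Z$;
\item $X$ is a product of smooth flexible quasi-affine surfaces and of quasi-affine homogeneous spaces of characterless groups.
\end{enumerate}
\end{corollary}

\begin{proof}
In case (1), the orbit is a closed affine space of dimension at least $\dim Z$. In case (2), each factor receives a finite morphism from an affine space of at least half its dimension. For a surface, take a non-trivial $\GG_a$-orbit; for a homogeneous space, use Theorem~\ref{thm:half}. The same then holds for the product. In both cases we conclude by Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}
The inequality $2m\ge\dim X$ in Theorem~\ref{thm:half} cannot be made strict. Indeed, by \cite[Proposition~5.1]{FvS} there is no finite morphism from $\AA^2$ to the complex surface $\SL_2/T$, where $T$ is a maximal torus.
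\end{remark}

One would like to have the bound $\ED(Z)$ for every smooth flexible affine target. By Theorem~\ref{D}, this is equivalent to a positive answer to the following question.

\begin{question}
Does every smooth flexible affine variety of dimension $n\ge1$ receive a finite morphism from $\AA^{\lfloor(n-1)/2\rfloor}$?
\end{question}

A non-trivial $\GG_a$-orbit settles the cases $n\le4$. Our construction in Section~\ref{sec:appl} depends on root systems, and we have neither a proof nor a counterexample in general, even for $n=5$.

\end{document}
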